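# A short proof of the structure theorem for fundamental groups of quotients of products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Catanese, Grunewald and Pignatelli proved that the fundamental group of the quotient of a product of curves by a diagonal action of a finite group is virtually a product of surface groups. The published proofs rely on profinite completions and Serre's cohomological goodness. We give an elementary proof of about one page, based on the fact that two torsion elements of a fibre product can exchange a coordinate. The proof also bounds the index independently of the genera, realizes the product of surface groups geometrically, and extends to actions that permute the factors.

## 1. Introduction

A *surface group* is the fundamental group $\Pi_g$ of a compact Riemann surface of genus $g\ge 0$. Surface groups are torsion-free, and their finite-index subgroups are again surface groups. A group is *virtually a surface group* if it contains one with finite index. An *orbifold surface group* is a group
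$$T(g;m_1,\dots,m_s)=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_s \;\Big|\; c_1^{m_1},\dots,c_s^{m_s},\ \prod_j[a_j,b_j]\cdot c_1\cdots c_s\Big\rangle$$
with all $m_j\ge1$. We write $\operatorname{Tors}(H)$ for the normal subgroup generated by the elements of finite order of a group $H$.

**Theorem A.** *Let $T_1,\dots,T_n$ be orbifold surface groups. Let $H\le T_1\times\dots\times T_n$ be a subgroup of finite index that projects onto each factor. Then $H/\operatorname{Tors}(H)$ has a normal subgroup of finite index isomorphic to $\Pi_{h_1}\times\dots\times\Pi_{h_n}$ for some $h_i\ge0$.*

**Theorem B.** *Let a finite group $G$ act holomorphically on compact Riemann surfaces $C_1,\dots,C_n$. Let $X=(C_1\times\dots\times C_n)/G$ be the quotient by the diagonal action, and let $X'\to X$ be a resolution of singularities. Then $\pi_1(X')\cong\pi_1(X)$ has a normal subgroup $\mathcal N$ of finite index isomorphic to $\Pi_{h_1}\times\dots\times\Pi_{h_n}$ for some $h_i\ge0$.*

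### Previous work

Bauer, Catanese, Grunewald and Pignatelli proved Theorem A for fibre products over a finite group, and Theorem B for faithful actions on curves of genus at least 2 [BCGP, Theorems 4.1 and 0.10]. This is their structure theorem. Their paper also contains a computer classification of certain surfaces with $p_g=0$, which we do not treat here.

Dedieu and Perroni [DP] proved Theorem B as stated above. Aguilar Aguilar [Ag] gave a version for more general spaces, including non-compact curves, using fundamental groups of stacks.

These are the proofs I know of. For curves, all three have the same two stages.

1. They exhibit $\pi_1(X)$ as an extension, with finite kernel, of a finite-index subgroup of a product of orbifold surface groups. To do so they construct finite normal generating sets for the torsion and form auxiliary quotients by commutator relations. They then apply a finiteness lemma [BCGP, Lemma 4.6], proved there by the Schur–Zassenhaus theorem.
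2. They prove that this extension is residually finite. This uses residual finiteness of orbifold surface groups and four results of [GJZ] on profinite cohomology: orbifold surface groups are good in Serre's sense; goodness passes to products; it passes to finite-index subgroups; and an extension with finite kernel of a good, residually finite group is residually finite.

### What is new

We replace the first stage by a coordinate exchange. It shows that, modulo the parts of $\operatorname{Tors}(H)$ lying in the individual factors, $H$ has only finitely many torsion elements. No generating sets have to be chosen.

We then remove the finite kernel in each factor separately, before forming the product. Only a single surface relation is involved, and one group of $3\times3$ matrices deals with it. The proofs of Theorems A and B use no cohomology, no profinite groups and no residual finiteness theorem.

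From [BCGP] we keep the formula $\pi_1(X)=H/\operatorname{Tors}(H)$, the observation $(*)$ below, and the general aim of isolating a finite normal subgroup and then avoiding it. The coordinate exchange strengthens their commutator observation [BCGP, Lemma 4.10]. Our Lemma 1 is due to Dietzmann and Lemma 2 is folklore. Both are proved in full.

Section 5 derives three further results from the same argument. I have not found them in the literature, apart from a special case noted there. They are not needed for Theorems A and B.

## 2. Standard background

We use four standard facts, all of which the earlier proofs also use. Theorem A needs only the first two.

**(F1)** Every nontrivial element of finite order in $T(g;m_1,\dots,m_s)$ is conjugate to a power of some $c_j$. See [Be] for the Fuchsian case; the other cases are elementary.

**(F2)** Every orbifold surface group is virtually a surface group. Such a group is finite, plane crystallographic, or cocompact Fuchsian, and the last case is [BN, Fo].

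**(F3)** If $\Gamma$ is a properly discontinuous group of homeomorphisms of a simply connected manifold $U$, then $\pi_1(U/\Gamma)$ is naturally the quotient of $\Gamma$ by the subgroup generated by the elements that have a fixed point [Ar].

**(F4)** A resolution of a complex variety with quotient singularities induces an isomorphism of fundamental groups [Ko, §7].

Facts (F1) and (F2) have the following consequence.

> $(*)$ If $M$ is a normal subgroup of $T=T(g;m_1,\dots,m_s)$ generated by elements of finite order, then $T/M$ is virtually a surface group.

Indeed, write $M\cap\langle c_j\rangle=\langle c_j^{k_j}\rangle$ with $k_j\mid m_j$. By (F1) the elements $c_j^{k_j}$ normally generate $M$. So $T/M=T(g;k_1,\dots,k_s)$, and (F2) applies.

## 3. Two lemmas

**Lemma 1** (Dietzmann; see [Ro, §14.5]). *A finite, conjugation-invariant set $\Sigma$ of elements of finite order generates a finite group.*

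*Proof.* Choose $e\ge1$ with $s^e=1$ for all $s\in\Sigma$. Write an element of $\langle\Sigma\rangle$ as a shortest product of elements of $\Sigma$. Using $ts=s\,(s^{-1}ts)$, we can move a letter to the front without changing the length or the letters to its right. If some letter occurred $e$ times, we could move these occurrences to the front, leftmost first, and cancel them. Hence the length is at most $(e-1)|\Sigma|$. ∎

**Lemma 2.** *Let $F$ be a finite normal subgroup of a group $E$. If $E/F$ is virtually a surface group, then so is $E$.*

*Proof.* The centralizer of $F$ has finite index in $E$. After passing to a finite-index subgroup of $E$ and intersecting $F$ with it, we may therefore assume that $F$ is central and $E/F=\Pi_g$. If $g=0$, then $E$ is finite and we are done.

Suppose $g\ge1$. Let $\Phi$ be the free group on $a_1,b_1,\dots,a_g,b_g$, and put $\rho=\prod_j[a_j,b_j]$. Lift the quotient map $\Phi\to\Pi_g$ to a homomorphism $f\colon\Phi\to E$. Then $f(\Phi)$ has finite index in $E$, and $f(\rho)\in F$.

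Put $m=|F|$. Define a homomorphism $u$ from $\Phi$ to the finite group of upper unitriangular $3\times3$ matrices over $\mathbb Z/m$ by
$$u(a_1)=I+e_{12},\qquad u(b_1)=I+e_{23},\qquad u(a_j)=u(b_j)=I\quad(j\ge2),$$
where the $e_{kl}$ are matrix units. Then $u(\rho)=I+e_{13}$ is central of order $m$.

The subgroup $S=f(\ker u)$ has finite index in $E$. We claim that $S\cap F=1$. Let $w\in\ker u$ satisfy $f(w)\in F$. Then $w$ is trivial in $\Pi_g$, so it is a product of conjugates of $\rho^{\pm1}$. Let $k$ be the sum of these exponents. Since $u(\rho)$ and $f(\rho)$ are central,
$$I=u(w)=u(\rho)^k,\qquad f(w)=f(\rho)^k .$$
The first equation gives $m\mid k$, and the second then gives $f(w)=1$.

Thus $S$ is isomorphic to a finite-index subgroup of $\Pi_g$, and so is a surface group. ∎

## 4. Proof of the structure theorem

**Proof of Theorem A.** Regard each $T_i$ as a subgroup of the product, and let $p_i$ be the $i$-th projection. Put
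$$N=\operatorname{Tors}(H),\qquad R_i=H\cap T_i,\qquad K_i=N\cap T_i,\qquad N_i=p_i(N).$$
Since $p_i(H)=T_i$, the groups $R_i$, $K_i$ and $N_i$ are normal in $T_i$. Each $R_i$ has finite index in $T_i$, so $R=\prod R_i$ has finite index in $H$. Put $K=\prod K_i\le N$.

*Step 1: $N/K$ is finite.* Let $x,y\in H$ be elements of finite order that are congruent modulo $R$, say $y=xr_1\cdots r_n$ with $r_i\in R_i$. The element
$$xr_i=(x_1,\dots,x_{i-1},\,y_i,\,x_{i+1},\dots,x_n)$$
lies in $H$. It has finite order, because each of its coordinates does. Hence
$$r_i=x^{-1}(xr_i)\in N\cap T_i=K_i$$
for every $i$. So $x$ and $y$ are congruent modulo $K$.

The elements of finite order of $H$ therefore have at most $[H:R]$ images in $H/K$. These images form a conjugation-invariant set that generates $N/K$. By Lemma 1, $N/K$ is finite.

*Step 2: each $T_i/K_i$ is virtually a surface group.* Its normal subgroup $N_i/K_i$ is an image of $N/K$, and so is finite. The group $N_i$ is generated by elements of finite order, so the quotient $T_i/N_i$ is virtually a surface group by $(*)$. Now apply Lemma 2.

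*Step 3: take the product.* Intersect a finite-index surface subgroup of $T_i/K_i$ with its finitely many conjugates and with $R_i/K_i$. This gives a surface group $P_i\le R_i/K_i$ that is normal and of finite index in $T_i/K_i$.

The group $P=\prod P_i$ lies in $H/K\le\prod T_i/K_i$, and it is normal and of finite index there. It is torsion-free, so it meets the finite group $N/K$ trivially. Hence $P$ maps isomorphically onto a normal subgroup of finite index in $H/N$. ∎

**Proof of Theorem B.** Let $U_i$ be the universal cover of $C_i$. Let $T_i$ be the group of all lifts to $U_i$ of the automorphisms of $C_i$ induced by $G$. This is the orbifold surface group of $C_i/G$.

Let $H\le\prod T_i$ consist of the tuples whose entries lift a common element of $G$. It projects onto each $T_i$, and it has finite index because it contains $\prod\pi_1(C_i)$. It acts properly discontinuously on $U=\prod U_i$, with quotient $X$.

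Point stabilizers in $H$ are finite. Conversely, every automorphism of finite order of the sphere, the plane or the disc has a fixed point. So an element of $H$ has a fixed point in $U$ exactly when it has finite order. By (F3) and (F4),
$$\pi_1(X')\cong\pi_1(X)\cong H/\operatorname{Tors}(H),$$
and Theorem A applies. ∎

## 5. Further consequences of the argument

In §5.1 and §5.2 we keep the notation of Section 4, in the setting of Theorem B. The group $\mathcal N$ is the image of $P$.

### 5.1. The index

Dedieu and Perroni remark that the relation between $G$ and $\pi_1(X)/\mathcal N$ is not well understood. The count in Step 1 gives a bound on the order of this quotient that does not depend on the curves.

**Proposition 3.** *There is a function $c$ such that $\mathcal N$ can always be chosen with $[\pi_1(X):\mathcal N]\le c(|G|)^n$.*

*Proof.* Put $m=|G|$, and call a number bounded if it is bounded in terms of $m$ alone. We have $[H:R]\le m$ and $[T_i:R_i]\le m$. Every element of finite order of $H$ satisfies $x^m=1$, since $\prod\pi_1(C_i)$ is torsion-free. By Step 1 and the proof of Lemma 1, $|N/K|$ is bounded. Hence so is $|N_i/K_i|$.

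The multiplicities of the orbifold surface group $T_i/N_i$ divide $m$. It therefore has a surface subgroup of bounded index:

- If it is finite, its order is at most $\max(2m,60)$.
- If it is crystallographic, its translation subgroup has index at most 6.
- If it is Fuchsian, it has a torsion-free subgroup of index twice the least common multiple of its multiplicities [EEK].

Each passage to a subgroup in Lemma 2 and Step 3 now has bounded index. Thus $[T_i/K_i:P_i]\le c(m)$ for a suitable function $c$, and $[\pi_1(X):\mathcal N]\le[H/K:P]\le c(m)^n$. ∎

### 5.2. Geometric realization

For $n=2$ and $h_1,h_2\ge1$, a map as in the next statement is obtained in [BCGP, §4] by a case analysis using the Siu–Beauville theorem and Albanese maps. Our proof produces it directly in all cases.

**Proposition 4.** *Let $\hat X\to X$ be the finite unramified Galois cover with fundamental group $\mathcal N$. There are compact Riemann surfaces $D_i$ and a finite surjective holomorphic map $\hat X\to D_1\times\dots\times D_n$ that induces an isomorphism of fundamental groups.*

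*Proof.* Let $S_i\le T_i$ be the preimage of $P_i$, and put $\Gamma_i=N_iS_i$. Since $P_i$ meets the finite group $N_i/K_i$ trivially, $\Gamma_i/N_i\cong P_i$. This group is torsion-free, so $\operatorname{Tors}(\Gamma_i)=N_i$. By (F3), the compact Riemann surface $D_i=U_i/\Gamma_i$ has fundamental group $P_i$.

We have $\hat X=U/\Gamma$, where $\Gamma=N\cdot\prod S_i$. The finite-index inclusion $\Gamma\le\prod\Gamma_i$ gives a finite surjective holomorphic map $\hat X\to\prod D_i$. On fundamental groups it induces $\Gamma/N\to\prod\Gamma_i/N_i$, which is the identity of $P$. ∎

### 5.3. Actions that permute the factors

**Theorem C.** *Let $C_1,\dots,C_n$ be compact Riemann surfaces of genus at least 2, and let $G$ be any finite group of automorphisms of $Y=C_1\times\dots\times C_n$. Then $\pi_1(Y/G)$ has a normal subgroup of finite index isomorphic to $\mathbb Z^{2k}\times\prod_{j\in J}\Pi_{h_j}$, for some $k\ge0$ and $J\subseteq\{1,\dots,n\}$.*

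Since $\mathbb Z^2=\Pi_1$, this subgroup is again a product of surface groups. More than $n$ factors may be needed: the symmetric square of a curve of genus $g$ has fundamental group $\mathbb Z^{2g}$.

*Proof.* Let $\mathbb D$ be the disc. Let $H\le\operatorname{Aut}(\mathbb D^n)=\operatorname{Aut}(\mathbb D)^n\rtimes\mathfrak S_n$ be the group of lifts of elements of $G$. By Cartan's fixed point theorem for nonpositive curvature, its elements of finite order have fixed points. So (F3) gives $Q:=\pi_1(Y/G)=H/N$, with $N=\operatorname{Tors}(H)$.

In this proof put
$$R_i=\pi_1(C_i),\qquad R=\prod R_i,\qquad K_i=N\cap R_i,\qquad Q_i=R_i/K_i\le Q.$$
The groups $Q_i$ commute with one another, are permuted by conjugation, and generate a subgroup of finite index. Let $J$ be the set of indices fixed by $N$. It is $H$-invariant because $N$ is normal.

*Indices outside $J$.* If $i\notin J$, some element of $N$ conjugates $R_i$ to $R_{i'}$ with $i'\ne i$. Then $Q_i=Q_{i'}$, so $Q_i$ is abelian. The $Q_i$ with $i\notin J$ therefore generate a finitely generated abelian normal subgroup of $Q$. Choose in it a characteristic free abelian subgroup $Z$ of finite index.

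*Indices in $J$.* Let $H_0\supseteq RN$ be the subgroup of $H$ fixing every index in $J$. For $j\in J$, let $T_j$ and $N_j$ be the $j$-th projections of $H_0$ and $N$. The group $T_j$ contains $R_j$ with finite index, so it is a cocompact Fuchsian group. Both $K_j$ and $N_j$ are normal in it.

Suppose $x\in H$ and $y=xr_1\cdots r_n$ have finite order, with $r_i\in R_i$. Then $xr_j$ acts as $y$ on the $j$-th disc and as $x$ on the product of the others. So it has finite order, and $r_j\in K_j$. As in Steps 1 and 2, $N_j/K_j$ is finite and $T_j/K_j$ is virtually a surface group. The same then holds for its finite-index subgroup $Q_j$.

Choose $d$ so that every $Q_j$ with $j\in J$ has a surface subgroup of index at most $d$. Let $P_j$ be the intersection of the finitely many subgroups of $Q_j$ of index at most $d$. The $P_j$ are surface groups, and conjugation permutes them.

*The product.* The subgroup $\mathcal N=Z\cdot\prod_{j\in J}P_j$ is normal and of finite index in $Q$. For $j\in J$, the homomorphism $H_0/N\to T_j/N_j$ kills every $Q_i$ with $i\ne j$. Its kernel on $Q_j$ is finite, so it is injective on $P_j$. Hence $\mathcal N=Z\times\prod_{j\in J}P_j$.

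*The rank of $Z$ is even.* Let $\Gamma\le H$ be the preimage of $\mathcal N$. The finite group $\Gamma/(\Gamma\cap R)$ acts holomorphically on the projective manifold $Y'=\mathbb D^n/(\Gamma\cap R)$. Since $N$ is generated by elements of finite order, the Hodge decomposition gives
$$\operatorname{Hom}(\mathcal N,\mathbb C)=\operatorname{Hom}(\Gamma,\mathbb C)=H^1(Y',\mathbb C)^\Gamma=V\oplus\overline V,$$
where $V$ is the space of invariant holomorphic 1-forms on $Y'$. So $\operatorname{rank}Z+\sum_j b_1(P_j)$ is even. Each $b_1(P_j)$ is even, and hence so is $\operatorname{rank}Z$. ∎
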